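\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Dyson's crank asymptotic for any number of colors]{Dyson's crank asymptotic for any number of colors and the uniform behavior of theta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05A17, 11F50, 11P55, 11P82, 14C05}

\begin{abstract}
Bringmann and Dousse proved Dyson's conjecture on the shape of the crank, together with its analogue for a fixed number $k$ of colors. We prove an asymptotic formula, with an optimal error term, which is uniform in the crank, the size, and the number of colors. We also find the exact range of Dyson's formula when $k$ grows; for large $k$ it consists of two separate windows. The formula and the range extend to theta quotients with poles of any order in any number of variables, and thus to the Hilbert schemes of points of all smooth projective surfaces.
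\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $p(n)$ count the partitions of $n$. Ramanujan showed that $p(5n+4)$, $p(7n+5)$, and $p(11n+6)$ are divisible by $5$, $7$, and $11$, respectively. Dyson \cite{Dy1} predicted that a single statistic, the \emph{crank}, accounts for all three congruences, and Andrews and Garvan \cite{AG,Ga} constructed it. With $(a)_\infty:=\prod_{j\geq0}(1-aq^j)$ and $k\in\N$, write
\[
\mathcal C_k(\zeta;q):=\frac{(q)_\infty^{2-k}}{(\zeta q)_\infty(\zeta^{-1}q)_\infty}=\sum_{n\geq0}\sum_{m\in\Z}M_k(m,n)\zeta^mq^n .
\]
For $n\geq2$ there are $M_1(m,n)$ partitions of $n$ with crank $m$. In general, $M_k(m,n)$ refines the number $p_k(n)$ of $k$-colored partitions of $n$, whose generating function is $P(q)^k$ with $P(q):=1/(q)_\infty$.

Put $\beta(x):=\pi\sqrt{k/(6x)}$. For $k=1$, Dyson \cite{Dy2} conjectured that
\begin{equation}\label{dyson}
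M_k(m,n)\sim\frac{\beta(n)}{4}\sech^2\left(\frac{\beta(n)m}{2}\right)p_k(n)\qquad(n\to\infty),
\end{equation}
and asked for the range of $m$ and the size of the error. Bringmann and Dousse \cite[Theorem 1.4]{BD} proved \eqref{dyson} for fixed $k$ and $|m|\leq\log n/(6\beta(n))$. The range for the crank was settled by Zhou \cite{Zh}. The strongest results that we know are due to Liu and Zhou \cite[Theorems 1.1 and 1.2]{LZ}. Again for fixed $k$, they proved \eqref{dyson} for $m=o(n^{3/4})$ with relative error $O(n^{-1/2}+m^2n^{-3/2})$, and they showed that, uniformly in $m$,
\begin{equation}\label{LZ}
M_k(m,N+|m|)\sim\frac{\beta(N)}{\left(1+e^{-\beta(N)|m|}\right)^2}\,p_k(N)\qquad(N\to\infty).
\end{equation}
They also gave complete expansions in two overlapping ranges of $m$. Their starting point is the asymptotic expansion of $p_k(n)$ for fixed $k$.

In this paper we remove the hypothesis that $k$ is fixed. Neither \eqref{dyson} nor \eqref{LZ} survives in that generality, and the main term has to be built from the partial theta functions
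\[
\theta_u(q):=\sum_{j\geq0}(-1)^jq^{\frac{j(j+1)}2+ju}\left(1-q^{j+1}\right)\qquad(u\geq0).
\]
For $x\geq0$, let $\rho(x)\in[0,1)$ be the solution of
\[
kD(\rho(x))=x,\qquad\text{where}\quad D(q):=\frac{qP'(q)}{P(q)}=\sum_{j\geq1}\sigma_1(j)q^j
\]
and $\sigma_1(j)$ is the sum of the divisors of $j$. Like $\beta(x)$, it depends only on $x/k$.

\begin{theorem}\label{main}
Let $k\in\N$, $m\in\Z$, and $n\geq|m|$. With $N:=n-|m|$ and $\rho:=\rho(N)$, we have
\begin{equation}\label{mainformula}
M_k(m,n)=\theta_{|m|}(\rho)\,p_k(N)\left(1+O\left(\frac{\rho(1-\rho)}{k}\right)\right),
\end{equation}
where the implied constant is absolute. The error term is optimal, even if one may choose another point in place of $\rho$. Namely, there is an absolute constant $c>0$ such that, for all but finitely many $(k,N)\in\N^2$ and every $\widetilde\rho\in[0,1)$,
\begin{equation}\label{optimal}
\sup_{m\geq0}\left|\frac{M_k(m,N+m)}{\theta_m(\widetilde\rho\,)\,p_k(N)}-1\right|\geq c\,\frac{\rho(1-\rho)}{k}.
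\end{equation}
\end{theorem}

\begin{remarks*}\mbox{ }
\begin{enumerate}
\item[1.] Since $M_k(m,n)=0$ for $n<|m|$, the theorem covers every coefficient. For $N\geq1$,
\[
\frac{\rho(1-\rho)}{k}\asymp\min\left\{\frac1{\sqrt{kN}},\frac{N}{k^2}\right\},
\]
so the error tends to $0$ as soon as one of $k$ and $N$ tends to infinity.
\item[2.] Proposition \ref{expansion} gives an expansion to any order with the same uniformity. The second term is written out in \eqref{second}.
\end{enumerate}
\end{remarks*}

We next answer Dyson's question about the range when $k$ varies with $n$. If $k=o(n)$ and $n$ is large, then, as shown in Section \ref{sec:range}, there is a unique $m_0\in(0,n)$ with
\begin{equation}\label{m0}
\int_{n-m_0}^n\big(\beta(n)+\log\rho(x)\big)dx=0,\qquad\text{and}\qquad m_0\sim\frac{\sqrt{6kn}}{\pi}.
\end{equation}

\begin{theorem}\label{range}
Let $n\to\infty$, and let $k\in\N$ and $m\in\Z$ depend on $n$ in any way.
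\begin{enumerate}
\item We have $M_k(m,n)\sim\rho(n)^{|m|}\theta_{|m|}(\rho(n))\,p_k(n)$ if and only if
\[
m^2=o\left(n+n^{\frac32}k^{-\frac12}\right).
\]
\item If $k=o(n)$, then Dyson's formula \eqref{dyson} holds if and only if
\[
|m|\cdot\big||m|-m_0\big|=o\left(n^{\frac32}k^{-\frac12}\right).
\]
\item Dyson's formula holds for every fixed $m$ if and only if $k=o(n)$.
\end{enumerate}
\end{theorem}

\begin{remarks*}\mbox{ }
\begin{enumerate}
\item[1.] The range in (2) changes shape at $k\asymp n^{1/3}$. For $k=o(n^{1/3})$ it is $m=o(n^{3/4}k^{-1/4})$. For $k\gg n^{1/3}$ it consists of the two separate windows
\[
m=o(n/k)\qquad\text{and}\qquad|m|=m_0+o(n/k).
\]
\item[2.] If $n/k\to D(\rho)$ with $0\leq\rho<1$, then (1) shows that the limiting shape is the discrete probability distribution $\rho^{|m|}\theta_{|m|}(\rho)$ on $\Z$.
\end{enumerate}
\end{remarks*}

Our proofs apply to a much larger family of theta quotients. Set
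\[
g(\zeta;q):=\frac{(q)_\infty^2}{(\zeta q)_\infty(\zeta^{-1}q)_\infty},\qquad h(\zeta;q):=(q)_\infty(-\zeta q)_\infty(-\zeta^{-1}q)_\infty .
\]
Fix $r,s\geq0$ and a matrix $A$ whose columns $a_1,\dots,a_{r+s}$ generate the group $\Z^d$; repeated columns are allowed. With $\zeta=(\zeta_1,\dots,\zeta_d)$ and multi-index notation, define
\[
\mathcal C_{k,A}(\zeta;q):=P(q)^k\prod_{j\leq r}g(\zeta^{a_j};q)\prod_{j>r}h(\zeta^{a_j};q)=\sum_{n\geq0}\sum_{m\in\Z^d}M_{k,A}(m,n)\zeta^mq^n .
\]
For $u\in\Z^{r+s}$ and $m\in\Z^d$, let
\[
\omega(u):=\sum_{j\leq r}|u_j|+\sum_{j>r}\frac{|u_j|(|u_j|+1)}2,\qquad\nu(m):=\min_{Au=m}\omega(u),
\]
and, with $\psi_u(q):=\sum_{j\geq0}(-1)^jq^{j(j+1)/2+ju}$,
\[
G_m(q):=\sum_{Au=m}q^{\omega(u)-\nu(m)}\prod_{j\leq r}\theta_{|u_j|}(q)\prod_{j>r}\psi_{|u_j|}(q).
\]
If $a_1,\dots,a_r$ span $\R^d$, we let $f$ be the continuous density of $X_1a_1+\dots+X_ra_r$, where the $X_j$ are independent random variables with density $\lambda(x):=\frac14\sech^2(\frac x2)$. The function $\mathcal C_k$ is the case $d=r=1$, $s=0$, $a_1=1$, in which $\nu(m)=|m|$, $G_m=\theta_{|m|}$, and $f=\lambda$.

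\begin{theorem}\label{general}
Let $k\in\N$, $m\in\Z^d$, $\nu:=\nu(m)$, and $N:=n-\nu$. If $N<0$, then $M_{k,A}(m,n)=0$. Moreover, the following hold, with implied constants depending only on $A$, $r$, and $s$.
\begin{enumerate}
\item If $N\geq0$ and $\rho:=\rho(N)$, then
\[
M_{k,A}(m,n)=G_m(\rho)\,p_k(N)\left(1+O\left(\frac{\rho(1-\rho)}k\right)\right).
\]
\item If $a_1,\dots,a_r$ span $\R^d$, $N\geq1$, and $\beta:=\beta(N)\leq1$, then
\[
M_{k,A}(m,n)=\left(\frac\pi{2\beta}\right)^{\frac s2}\beta^df(\beta m)\,e^{\beta\nu}p_k(N)\big(1+O(\beta)\big).
\]
\item Let $n\to\infty$, with $k$ and $m$ depending on $n$. Then $M_{k,A}(m,n)\sim\rho(n)^\nu G_m(\rho(n))p_k(n)$ if and only if $\nu^2=o(n+n^{3/2}k^{-1/2})$. If $a_1,\dots,a_r$ span $\R^d$, $k=o(n)$, and $\beta:=\beta(n)$, then
\begin{equation}\label{gendyson}
M_{k,A}(m,n)\sim\left(\frac\pi{2\beta}\right)^{\frac s2}\beta^df(\beta m)\,p_k(n)
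\end{equation}
holds if and only if $\nu|\nu-m_0|=o(n^{3/2}k^{-1/2})$.
\end{enumerate}
\end{theorem}

Hausel and Rodriguez Villegas \cite[Section 4.3]{HRV} asked which limiting distributions occur for the Betti numbers $b_i(S^{[n]})$ of the Hilbert schemes of points on a smooth surface $S$. For projective $S$ with $b_1(S)=0$, the generating function is some $\mathcal C_k$, so this case is covered by \cite{BD,LZ}. Theorem \ref{general} handles the remaining projective surfaces.

\begin{corollary}\label{betti}
Let $S$ be a smooth connected complex projective surface with $b_1(S)>0$, and let $k:=b_1(S)+b_2(S)+2$. As $n\to\infty$, we have
\[
b_{2n+m}\left(S^{[n]}\right)\sim\frac{\beta(n)}8\sech^2\left(\frac{\beta(n)m}4\right)\sum_ib_i\left(S^{[n]}\right)
\]
if and only if $m=o(n^{3/4})$.
\end{corollary}

\begin{remarks*}\mbox{ }
\begin{enumerate}
\item[1.] By G\"ottsche and Soergel \cite{GS}, the Hodge number $h^{n+m_1,n+m_2}(S^{[n]})$ is, for any smooth connected complex projective surface $S$, the coefficient of $\zeta^mq^n$ in
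\[
P(q)^{b_1(S)+b_2(S)+2}\,g(\zeta_1\zeta_2;q)\,g\big(\zeta_1\zeta_2^{-1};q\big)^{h^{2,0}(S)}\big(h(\zeta_1;q)h(\zeta_2;q)\big)^{h^{1,0}(S)}.
\]
Thus Theorem \ref{general} (1), applied in the lattice generated by the exponents, is uniform over the whole Hodge diamond and in the number of points of $S$ that one blows up.
\item[2.] One quotient with a double pole, attached to the $\chi_y$-genera for K3 surfaces, was studied by Manschot and Zapata Rol\'on \cite{MZ}. Cesana and Males \cite{CM} treated another family with simple poles and raised the problem of poles of higher order.
\item[3.] We do not claim uniformity in $A$.
\end{enumerate}
\end{remarks*}

The main point of the proof is that $G_m$ varies by at most a bounded factor on the scale $1-\rho$, uniformly in $m$. To show this we combine Lindel\"of's summation by residues \cite{Li} with a decomposition of lattice vectors familiar from integer programming \cite{Gr,MSW}. The coefficients are then extracted by a saddle point argument in the manner of Hayman \cite{Ha}.

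Section 2 collects Fourier expansions, a lattice point estimate, and properties of $\rho(x)$. The functions $G_m$ are studied in Section 3. Section 4 contains the proofs of Theorem \ref{main} and of Theorem \ref{general} (1) and (2). The statements on ranges are proved in Section 5, and Section 6 gives an example.

\section{Preliminaries}

Implied constants and the positive constants $c$ and $C$ may depend on $A$, $r$, $s$, and on parameters said to be fixed, but never on $k$, $m$, or $n$. For $0\leq\rho<1$ we always write $\delta:=1-\rho$.

\subsection{Fourier expansions}

\begin{lemma}\label{fourier}
We have
\[
g(\zeta;q)=\sum_{u\in\Z}q^{|u|}\theta_{|u|}(q)\zeta^u,\qquad h(\zeta;q)=\sum_{u\in\Z}q^{\frac{|u|(|u|+1)}2}\psi_{|u|}(q)\zeta^u .
\]
For $u\in\N_0$, we have $|\theta_u(q)|,|\psi_u(q)|\leq2/(1-|q|)$ if $|q|<1$, and $\theta_u(q),\psi_u(q)\geq(q)_\infty^2$ if $0\leq q<1$.
\end{lemma}

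\begin{proof}
The first identity is Garvan's formula for the crank \cite[Theorem 7.19]{Ga}, multiplied by $(q)_\infty$; see also \cite[Proposition 2.1]{BM}. The second follows from the triple product identity, which gives
\begin{equation}\label{triple}
h(\zeta;q)=\sum_{j\geq0}q^{\frac{j(j+1)}2}\frac{\zeta^j+\zeta^{-j-1}}{1+\zeta^{-1}}=\sum_{j\geq0}q^{\frac{j(j+1)}2}\sum_{|u|\leq j}(-1)^{j-u}\zeta^u .
\end{equation}
The upper bounds follow by comparison with a geometric series. For the lower bounds, note that $g/(q)_\infty^2$ and $h/(q)_\infty$ have non-negative integer coefficients and contain the monomials $\zeta^uq^u$ and $\zeta^uq^{u(u+1)/2}$, respectively.
\end{proof}

It follows that $G_m$ is holomorphic for $|q|<1$ and positive on $[0,1)$, and that
\begin{equation}\label{genfun}
\sum_{n\geq0}M_{k,A}(m,n)q^n=q^{\nu(m)}G_m(q)P(q)^k .
\end{equation}
In particular, $M_{k,A}(m,n)=0$ for $n<\nu(m)$, and Theorem \ref{general} (1) is an identity for $N=0$.

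\subsection{A lattice point estimate}
For $0\leq x<1$, let
\[
S_m(x):=\sum_{Au=m}x^{\omega(u)-\nu(m)}.
\]

\begin{lemma}\label{doubling}
For $m\in\Z^d$ and $0<\delta\leq1$, we have $S_m(1-\frac\delta2)\ll S_m(1-\delta)$.
\end{lemma}

\begin{proof}
Let $K:=\{v\in\Z^{r+s}:Av=0\}$. By Gordan's lemma, the intersection of $K$ with each closed orthant is a finitely generated monoid. Write $v\in K$ in terms of the generators of an orthant containing it, and reduce the coefficients modulo $2$. This gives $v=2w+e$, where $w,e\in K$ lie in the same orthant as $v$, and $e$ belongs to a finite set $E$ depending only on $A$.

Choose $u^*$ with $Au^*=m$ and $\omega(u^*)=\nu(m)$, and put $\Delta(v):=\omega(u^*+v)-\omega(u^*)$. On $K$ this takes values in $\N_0$. Since $\omega$ is a sum of convex functions of the individual coordinates, we have $\Delta(v+v')\geq\Delta(v)+\Delta(v')$ whenever $v$ and $v'$ lie in a common orthant. Hence $\Delta(2w+e)\geq2\Delta(w)$. As $v$ is determined by $(w,e)$, the counting function $Z(\ell):=\#\{v\in K:\Delta(v)<\ell\}$ satisfies
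\begin{equation}\label{Z}
Z(2\ell)\leq|E|\,Z(\ell)\qquad(\ell>0).
\end{equation}
From $1-\delta\Delta\leq(1-\delta)^\Delta\leq e^{-\delta\Delta}$ we obtain
\[
\frac12Z\left(\frac1{2\delta}\right)\leq S_m(1-\delta)\leq Z\left(\frac1\delta\right)+\sum_{j\geq0}e^{-2^j}Z\left(\frac{2^{j+1}}\delta\right).
\]
By \eqref{Z}, this shows that $S_m(1-\delta)\asymp Z(1/\delta)$. One more application of \eqref{Z} gives the claim.
\end{proof}

\subsection{The saddle point}
Since $\sum_{j\leq y}\sigma_1(j)\asymp y^2$ for $y\geq1$, partial summation gives, for fixed $\ell\in\N_0$ and all $0<\rho<1$,
\begin{equation}\label{Dsize}
\sum_{j\geq1}j^\ell\sigma_1(j)\rho^j\asymp\rho\,\delta^{-\ell-2},\qquad D^{(\ell+1)}(\rho)\asymp\delta^{-\ell-3}.
\end{equation}
Now let $x>0$ and $\rho=\rho(x)$. Then $x\asymp k\rho\delta^{-2}$, and therefore
\begin{equation}\label{regimes}
\rho\asymp1,\quad\delta\asymp\sqrt{k/x}\quad\text{if }x\geq k,\qquad\qquad\rho\asymp x/k,\quad\delta\asymp1\quad\text{if }x\leq k.
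\end{equation}
Put $t(x):=-\log\rho(x)$ and $V(x):=k\rho D'(\rho)$. The function $V$ is increasing, and
\begin{equation}\label{V}
t'(x)=-\frac1{V(x)},\qquad V(x)\asymp\frac x\delta\asymp x+x^{\frac32}k^{-\frac12}.
\end{equation}
The transformation law of Dedekind's $\eta$-function reads
\[
\log P\left(e^{-t}\right)=\frac{\pi^2}{6t}+\frac12\log\frac t{2\pi}-\frac t{24}+\log P\left(e^{-4\pi^2/t}\right).
\]
Differentiating, we find for bounded $t$ that $D(e^{-t})=\frac{\pi^2}{6t^2}-\frac1{2t}+O(1)$ and $e^{-t}D'(e^{-t})=\frac{\pi^2}{3t^3}(1+O(t))$. Since $x/k=\pi^2/(6\beta(x)^2)$, it follows for $\beta=\beta(x)\leq1$ that
\begin{equation}\label{tbeta}
t(x)\asymp\beta,\qquad t(x)=\beta-\frac k{4x}+O\left(\beta^3\right),\qquad V(x)=\frac{2x}\beta\big(1+O(\beta)\big).
\end{equation}
Note here that $k/(4x)=3\beta^2/(2\pi^2)$.

\section{Asymptotic behavior of the functions $G_m$}

\subsection{Behavior near $q=1$}
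The following lemma is close to \cite[Theorem 2.7]{LZ}. We include a short proof by residues.

\begin{lemma}\label{near}
Uniformly for real $u\geq0$ and for $z\neq0$ with $|\arg z|\leq\frac\pi6$, we have
\[
\psi_u\left(e^{-z}\right)=\frac1{1+e^{-uz}}+O(|z|),\qquad\theta_u\left(e^{-z}\right)=\frac z{(1+e^{-uz})^2}+O\left(|z|^2\right),
\]
where $q^u$ is read as $e^{-uz}$.
\end{lemma}

\begin{proof}
By continuity we may assume that $u>0$. The two error terms then equal $\sum_{j\geq0}(-1)^jF_i(j)$ for $i=1,2$, where
\begin{align*}
F_1(w)&:=e^{-uzw}\left(e^{-zw(w+1)/2}-1\right),\\
F_2(w)&:=e^{-uzw}\left(e^{-zw(w+1)/2}\left(1-e^{-z(w+1)}\right)-z(w+1)\right).
\end{align*}
We have $F_1(0)=0$ and $F_2(0)\ll|z|^2$. Let $\mathcal W$ be the closed wedge $|\arg(w-\frac12)|\leq\frac\pi8$. For $w\in\mathcal W$, the arguments of $zw$, $z(w+1)$, and $zw(w+1)$ are at most $\frac{5\pi}{12}$ in absolute value. Hence each $F_i$ decays exponentially in $\mathcal W$. Moreover, the inequalities $|1-e^{-\xi}|\leq|\xi|$ and $|1-e^{-\xi}-\xi|\leq|\xi|^2$, valid for $\operatorname{Re}\xi\geq0$, give
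\[
F_i(w)\ll|z|^i|w+1|^3\qquad(w\in\mathcal W)
\]
with an absolute constant. Cutting the wedge at large half-integers and applying the Residue Theorem, we obtain
\[
\sum_{j\geq1}(-1)^jF_i(j)=\frac1{2\sqrt{-1}}\int_{\partial\mathcal W}\frac{F_i(w)}{\sin(\pi w)}\,dw .
\]
Since $1/\sin(\pi w)\ll e^{-c|w|}$ on $\partial\mathcal W$, this is $O(|z|^i)$.
\end{proof}

We next identify the limiting profile. It is important that the error is a relative one for all $m$.

\begin{proposition}\label{profile}
Assume that $a_1,\dots,a_r$ span $\R^d$. For $0<t\leq1$ and $m\in\Z^d$, we have
\[
e^{-t\nu(m)}G_m\left(e^{-t}\right)=\left(\frac\pi{2t}\right)^{\frac s2}t^df(tm)\big(1+O(t)\big).
\]
\end{proposition}

\begin{proof}
Write $A=(A_0\ A_1)$, where $A_0$ has $r$ columns, and put $\lambda(x):=\prod_j\lambda(x_j)$ for $x\in\R^r$. By Lemma \ref{near}, uniformly for $u\in\Z$,
\begin{align*}
e^{-t|u|}\theta_{|u|}\left(e^{-t}\right)&=t\lambda(tu)\big(1+O(t)\big),\\
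e^{-t|u|(|u|+1)/2}\psi_{|u|}\left(e^{-t}\right)&=\tfrac12e^{-tu^2/2}\sech\left(\tfrac{tu}2\right)\big(1+O(t)\big).
\end{align*}
All main terms are positive. Up to a factor $1+O(t)$, the quantity to be estimated therefore equals
\begin{equation}\label{doublesum}
2^{-s}\sum_{v\in\Z^s}e^{-t\|v\|^2/2}\prod_{j=1}^s\sech\left(\frac{tv_j}2\right)\sum_{\substack{u\in\Z^r\\A_0u=m-A_1v}}t^r\lambda(tu).
\end{equation}

Let $I$ be the index of $L:=A_0\Z^r$ in $\Z^d$. Choose $U\in\mathrm{GL}_r(\Z)$ with $A_0U=(T\ 0)$, where $T$ is a $d\times d$ matrix, so that $|\det T|=I$. Then
\begin{equation}\label{density}
f(x)=\frac1I\int_{\R^{r-d}}\lambda\left(U\left(T^{-1}x,y\right)\right)dy .
\end{equation}
For $m'\in L$, the solutions of $A_0u=m'$ are the vectors $U(T^{-1}m',w)$ with $w\in\Z^{r-d}$. Since $\log\lambda$ is Lipschitz, the integrand in \eqref{density} varies by a factor $1+O(t)$ on each cube of side $t$. Comparing the integral with its Riemann sum gives
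\[
\sum_{A_0u=m'}t^r\lambda(tu)=I\,t^df(tm')\big(1+O(t)\big)\qquad(m'\in L).
\]
If $s=0$, then $I=1$ and we are done.

Let $s>0$. The columns of $A$ generate $\Z^d$, so the $v$ with $m-A_1v\in L$ form a coset $\mathcal V$ of a fixed sublattice of index $I$ in $\Z^s$. Up to a factor $1+O(t)$, the sum \eqref{doublesum} is thus
\[
2^{-s}I\,t^d\sum_{v\in\mathcal V}e^{-t\|v\|^2/2}F(tv),\qquad F(y):=f(tm-A_1y)\prod_{j=1}^s\sech\left(\frac{y_j}2\right).
\]
The partial derivatives of $\lambda$ of order at most two are $O(\lambda)$. By \eqref{density} the analogous statement holds for $f$, and hence for $F$. Thus $F(y)\leq F(0)e^{C\|y\|}$, and Taylor's Theorem gives a vector $\xi\ll1$ with
\[
F(tv)=f(tm)\left(1+t\,\xi\cdot v+O\left(t^2\|v\|^2e^{Ct\|v\|}\right)\right).
\]
Poisson summation shows that
\[
\sum_{v\in\mathcal V}e^{-t\|v\|^2/2}=\frac1I\left(\frac{2\pi}t\right)^{\frac s2}+O\left(e^{-c/t}\right),\qquad\sum_{v\in\mathcal V}v\,e^{-t\|v\|^2/2}\ll e^{-c/t}.
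\]
Finally, $\sum_vt^2\|v\|^2e^{Ct\|v\|-t\|v\|^2/2}\ll t^{1-s/2}$. Together these estimates prove the claim.
\end{proof}

\subsection{Bounds at an arbitrary radius}
When $k$ varies, the saddle point can lie anywhere in $[0,1)$. We therefore need bounds for every radius.

\begin{proposition}\label{bounds}
Uniformly for $0\leq\rho<1$ and $m\in\Z^d$, we have
\[
G_m(q)\ll G_m(\rho)\quad\text{if }|q-\rho|\leq\tfrac\delta4,\qquad\quad G_m(q)\ll\delta^{-2r-s}G_m(\rho)\quad\text{if }|q|=\rho .
\]
\end{proposition}

\begin{proof}
We first show that, uniformly for $u\in\N_0$ and $|q-\rho|\leq\frac\delta4$,
\begin{equation}\label{onefactor}
\theta_u(\rho)\gg\delta,\qquad\theta_u(q)\ll\delta,\qquad\psi_u(\rho)\gg1,\qquad\psi_u(q)\ll1 .
\end{equation}
If $\delta$ is bounded below, this follows from Lemma \ref{fourier}. If $\delta$ is small enough, then $z:=-\log q=(1-q)(1+O(\delta))$ satisfies $|z|\asymp\delta$ and $|\arg z|\leq\frac\pi6$, because $|\arg(1-q)|\leq\arcsin\frac14$. In this sector $1\ll|1+e^{-uz}|\leq2$, as one sees by treating $|uz|\leq\frac\pi2$ and $|uz|>\frac\pi2$ separately. So \eqref{onefactor} follows from Lemma \ref{near}.

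By \eqref{onefactor}, we have $G_m(\rho)\gg\delta^rS_m(\rho)$. For $|q-\rho|\leq\frac\delta4$, \eqref{onefactor} and Lemma \ref{doubling} give
\[
G_m(q)\ll\delta^rS_m\left(1-\tfrac\delta2\right)\ll\delta^rS_m(\rho).
\]
For $|q|=\rho$, Lemma \ref{fourier} gives $G_m(q)\ll\delta^{-r-s}S_m(\rho)$. This proves both bounds.
\end{proof}

\begin{lemma}\label{slow}
For $0\leq x\leq y$, we have
\begin{equation}\label{slow1}
\log\frac{G_m(\rho(x))}{G_m(\rho(y))}\ll\log\frac{1+y}{1+x}.
\end{equation}
If $\beta=\beta(x)\leq1$, then
\begin{equation}\label{slow2}
G_m(\rho(x))=G_m\left(e^{-\beta}\right)\big(1+O(\beta)\big).
\end{equation}
\end{lemma}

\begin{proof}
Proposition \ref{bounds} and Cauchy's estimate give $G_m'(\rho)/G_m(\rho)\ll1/\delta$. By \eqref{V}, the derivative of $\log G_m(\rho(x))$ is therefore $\ll\rho/(\delta V(x))\asymp\rho/x$. Since $\rho(x)\leq\min\{1,x\}$, this is $\ll1/(1+x)$, and \eqref{slow1} follows. Similarly, the derivative of $\log G_m(e^{-t})$ is $\ll1/(e^t-1)\leq1/t$. This gives \eqref{slow2}, because $\log(t(x)/\beta)\ll\beta$ by \eqref{tbeta}.
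\end{proof}

\section{The Circle Method}

Throughout this section $N\in\N$, $\rho=\rho(N)$, $V=V(N)$, and
\[
\Lambda:=\frac{k\rho}\delta,\qquad\eps:=\frac{\rho\delta}k=\frac{\rho^2}\Lambda .
\]
From \eqref{Dsize} and \eqref{regimes} we obtain
\begin{equation}\label{sizes}
\Lambda\asymp\min\left\{N,\sqrt{kN}\right\},\qquad\frac1\delta\ll\Lambda,\qquad V\asymp\frac\Lambda{\delta^2},\qquad\eps\asymp\min\left\{\frac1{\sqrt{kN}},\frac N{k^2}\right\}.
\end{equation}
For $F$ holomorphic in the unit disc, let $\langle F\rangle$ be the coefficient of $q^N$ in $F(q)P(q)^k$, divided by $p_k(N)$. By \eqref{genfun},
\begin{equation}\label{Mbracket}
M_{k,A}(m,\nu(m)+N)=\langle G_m\rangle\,p_k(N).
\end{equation}
Cauchy's formula on the circle $|q|=\rho$ gives
\begin{equation}\label{cauchy}
\langle F\rangle=\frac{\int_{-\pi}^\pi F(\rho e^{iy})\varphi(y)\,dy}{\int_{-\pi}^\pi\varphi(y)\,dy},\qquad\varphi(y):=\left(\frac{P(\rho e^{iy})}{P(\rho)}\right)^ke^{-iNy}.
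\end{equation}

\subsection{The main arc and the error arc}

\begin{lemma}\label{phi}
For $|y|\leq\pi$, we have $|\varphi(y)|\leq\exp\left(-c\Lambda\min\{1,y^2/\delta^2\}\right)$. Moreover,
\[
\int_{-\pi}^\pi\varphi(y)\,dy\gg\delta\Lambda^{-\frac12}.
\]
\end{lemma}

\begin{proof}
Since $N=kD(\rho)$, we have
\begin{equation}\label{logphi}
\log\varphi(y)=k\sum_{j\geq1}\frac{\sigma_1(j)}j\rho^j\left(e^{ijy}-1-ijy\right).
\end{equation}
Taking real parts and using $\sigma_1(j)\geq j$ gives
\[
-\log|\varphi(y)|\geq k\sum_{j\geq1}\rho^j(1-\cos jy)=\frac{\Lambda(1+\rho)(1-\cos y)}{\delta^2+2\rho(1-\cos y)}\gg\frac{\Lambda y^2}{\delta^2+y^2},
\]
which is the first claim.

By \eqref{logphi} and \eqref{Dsize}, we have $\log\varphi(y)=-\frac12Vy^2+O(\Lambda|y|^3\delta^{-3})$. Consider any sequence of pairs $(k,N)$ with $\Lambda\to\infty$, and substitute $y=x/\sqrt V$. The first claim allows dominated convergence, so $\sqrt V\int_{|y|\leq\delta}\varphi(y)dy\to\sqrt{2\pi}$. By \eqref{sizes}, the rest of the circle changes this quantity by $O(\Lambda^{3/2}e^{-c\Lambda})$. This proves the second claim once $\Lambda$ exceeds an absolute constant.

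If $\Lambda$ is bounded, then so are $N$ and $1/\delta$, and $k\rho\asymp1$. Using $p_k(N)\geq k^N/N!$ and $k\log P(\rho)\leq kD(\rho)=N$, we find
\[
\int_{-\pi}^\pi\varphi(y)\,dy=\frac{2\pi p_k(N)\rho^N}{P(\rho)^k}\geq\frac{(k\rho)^N}{N!}e^{-N}\gg1\gg\delta\Lambda^{-\frac12}.\qedhere
\]
\end{proof}

Define $\mu_j:=\langle(q-\rho)^j\rangle$. These numbers depend only on $k$ and $N$.

\begin{proposition}\label{expansion}
Fix $J\in\N$ and $B\geq0$. Suppose that $F$ is holomorphic in the unit disc, and that
\begin{equation}\label{hyp}
F(q)\ll W\quad\text{if }|q-\rho|\leq\tfrac\delta4,\qquad\quad F(q)\ll W\delta^{-B}\quad\text{if }|q|=\rho .
\end{equation}
Then
\[
\langle F\rangle=\sum_{j=0}^{J-1}\frac{\mu_j}{j!}F^{(j)}(\rho)+O\left(W\eps^{\frac J2}\right).
\]
In particular, $\mu_J\ll\delta^J\eps^{J/2}$.
\end{proposition}

\begin{proof}
Let $F_J$ be $F$ minus its Taylor polynomial of degree $J-1$ at $\rho$. We have to bound $\langle F_J\rangle$. Let $q=\rho e^{iy}$, so that $|q-\rho|\leq\rho|y|$. Cauchy's estimates give $F_J(q)\ll W(|q-\rho|/\delta)^J$ if $|q-\rho|\leq\frac\delta8$. Otherwise, bounding $F$ and the polynomial separately gives the same estimate with an extra factor $\delta^{-B}$.

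By \eqref{cauchy} and Lemma \ref{phi}, the main arc $|y|\leq\frac\delta8$ contributes
\[
\ll\frac{W\sqrt\Lambda}\delta\int_\R\left(\frac{\rho|y|}\delta\right)^Je^{-c\Lambda y^2/\delta^2}dy\ll W\rho^J\Lambda^{-\frac J2}=W\eps^{\frac J2}.
\]
The error arc $\frac\delta8<|y|\leq\pi$ contributes $\ll W\rho^J\Lambda^{1/2}\delta^{-B-J-1}e^{-c\Lambda/64}$. As $1/\delta\ll\Lambda$, this is also $\ll W\rho^J\Lambda^{-J/2}$. For the last claim, take $F=(q-\rho)^J$, $W=\delta^J$, and $B=J$.
\end{proof}

\subsection{Approximating the main term}
The bound just obtained for $\mu_1$ would only give a relative error $\eps^{1/2}$. We improve it by means of an exact identity.

\begin{lemma}\label{moments}
We have
\[
\mu_1=\frac{\rho D''(\rho)}{2kD'(\rho)^2}+O\left(\delta\eps^{\frac32}\right)\ll\delta\eps,\qquad\mu_2=-\frac\rho{kD'(\rho)}+O\left(\delta^2\eps^{\frac32}\right).
\]
\end{lemma}

\begin{proof}
The operator $q\frac d{dq}$ multiplies the coefficient of $q^N$ by $N=kD(\rho)$. Applying it to $FP^k$ yields
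\[
\langle qF'\rangle+k\big\langle(D-D(\rho))F\big\rangle=0 .
\]
Take $F=1$ and $F=q-\rho$. By \eqref{Dsize}, the function $(D-D(\rho))F$ satisfies \eqref{hyp} with $B=1$ and with $W=\delta^{-2}$ and $W=\delta^{-1}$, respectively. Proposition \ref{expansion} with $J=3$ therefore gives
\[
D'(\rho)\mu_1+\tfrac12D''(\rho)\mu_2\ll\delta^{-2}\eps^{\frac32},\qquad\rho+\mu_1+kD'(\rho)\mu_2\ll k\delta^{-1}\eps^{\frac32}.
\]
Recall that $D'(\rho)\asymp\delta^{-3}$, $D''(\rho)\asymp\delta^{-4}$, and $\mu_2\ll\delta^2\eps$. The first relation thus shows that $\mu_1\ll\delta\eps$. Since $\delta^2/k\asymp\rho/N\ll\eps^{1/2}$, it follows that $\mu_1/(kD'(\rho))\ll\delta^2\eps^{3/2}$. The second relation now gives the formula for $\mu_2$, and inserting it in the first gives the formula for $\mu_1$.
\end{proof}

Combining Proposition \ref{expansion} and Lemma \ref{moments}, we obtain for every $F$ satisfying \eqref{hyp}
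\begin{equation}\label{second}
\langle F\rangle=F(\rho)-\frac\rho{2k}\left(\frac{F'}{D'}\right)'(\rho)+O\left(W\eps^{\frac32}\right)=F(\rho)+O(W\eps).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general} (1) and (2)]
By Proposition \ref{bounds}, $G_m$ satisfies \eqref{hyp} with $W=G_m(\rho)$ and $B=2r+s$. So (1) follows from \eqref{Mbracket} and \eqref{second}. Since $\eps\ll(kN)^{-1/2}\ll\beta(N)$, part (2) follows from (1), \eqref{slow2}, and Proposition \ref{profile}.
\end{proof}

\subsection{Optimality of the error term}

\begin{lemma}\label{curvature}
Uniformly for $0\leq\rho<1$, we have $\sup_{m\in\N_0}|\theta_m''(\rho)|\gg1/\delta$.
\end{lemma}

\begin{proof}
Let $\chi(x):=x(1+e^{-x})^{-2}$, and fix $x_0>0$ with $\chi''(x_0)\neq0$. Let $\rho=e^{-t}$ with $t$ small. Lemma \ref{near} and Cauchy's estimates give $\theta_m'(\rho)\ll1$ and
\[
\rho^2\theta_m''(\rho)+\rho\theta_m'(\rho)=\frac{d^2}{dt^2}\theta_m\left(e^{-t}\right)=m\chi''(mt)+O(1).
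\]
Taking $m=\lfloor x_0/t\rfloor$ proves the claim for $\rho$ near $1$. By compactness, it remains to find for each $\rho\in[0,1)$ an $m$ with $\theta_m''(\rho)\neq0$. We have $\theta_1''(0)=-2$, and for $\rho>0$ the defining series gives $\theta_m''(\rho)\sim-m^2\rho^{m-1}(1-\rho^2)$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Formula \eqref{mainformula} is a special case of Theorem \ref{general} (1). To prove \eqref{optimal}, we may assume by \eqref{sizes} that $\eps$ is small. Suppose that the supremum equals $\gamma\eps$ with $\gamma\leq1$. As $m\to\infty$, we have $\theta_m(q)\to1-q$ locally uniformly, and so
\[
1-\widetilde\rho=\langle1-q\rangle\big(1+O(\gamma\eps)\big),\qquad\text{that is,}\qquad\widetilde\rho=\rho+\mu_1+O(\gamma\delta\eps).
\]
In particular $\widetilde\rho-\rho\ll\delta\eps$. By \eqref{onefactor}, Taylor's Theorem, and Proposition \ref{expansion}, we have for every $m$
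\begin{align*}
\theta_m(\widetilde\rho\,)&=\theta_m(\rho)+\mu_1\theta_m'(\rho)+O\left(\gamma\delta\eps+\delta\eps^2\right),\\
\langle\theta_m\rangle&=\theta_m(\rho)+\mu_1\theta_m'(\rho)+\tfrac12\mu_2\theta_m''(\rho)+O\left(\delta\eps^{\frac32}\right).
\end{align*}
By assumption, the left-hand sides differ by $O(\gamma\delta\eps)$. Lemma \ref{moments} gives $|\mu_2|\asymp\delta^2\eps$, and hence $\delta\theta_m''(\rho)\ll\gamma+\eps^{1/2}$ for all $m$. Lemma \ref{curvature} now forces $\gamma\gg1$.
\end{proof}

\section{The range of Dyson's formula}\label{sec:range}

In this section $n\to\infty$, while $k$ and $m$ depend on $n$. With $\nu=\nu(m)$, define
\[
R:=\frac{M_{k,A}(m,n)}{\rho(n)^\nu G_m(\rho(n))\,p_k(n)},\qquad Q(y):=\int_{n-y}^n\big(t(x)-t(n)\big)dx\quad(0\leq y<n).
\]
By \eqref{V}, we have $Q(y)\asymp y^2/V(n)$ for $y\leq n/2$.

\begin{lemma}\label{ratio}
If $\nu=o(n)$, then $R=e^{-Q(\nu)+o(1)}$. If $\nu\geq\alpha n$ for a fixed $\alpha>0$, then $R\ll\exp(-c\min\{n,\sqrt{kn}\})$.
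\end{lemma}

\begin{proof}
We may assume that $N:=n-\nu\geq0$, since otherwise $R=0$. Apply Lemma \ref{moments} with $j\in\N$ in place of $N$. As $\langle q\rangle=\rho+\mu_1$ and $\delta\eps/\rho=\delta^2/k\ll1/j$, it gives
\[
\frac{p_k(j-1)}{p_k(j)}=\rho(j)\left(1+O\left(\frac1j\right)\right).
\]
Together with Theorem \ref{general} (1), this yields
\[
R=\left(1+O\left(\frac1{\sqrt{N+1}}\right)\right)\frac{G_m(\rho(N))}{G_m(\rho(n))}\prod_{j=N+1}^n\left(1+O\left(\frac1j\right)\right)\cdot\exp\left(-\sum_{j=N+1}^n\big(t(j)-t(n)\big)\right).
\]
By \eqref{slow1}, the factor in front of the exponential is $1+o(1)$ if $\nu=o(n)$, and it is always $O(n^C)$.

If $\nu=o(n)$, then by monotonicity the sum differs from $Q(\nu)$ by at most $t(N)-t(n)\ll\nu/n$. This proves the first claim. In general $t(j)-t(n)\geq(n-j)/V(n)$, because $V$ is increasing. For $\nu\geq\alpha n$ the sum is thus $\gg n^2/V(n)\asymp\min\{n,\sqrt{kn}\}\geq\sqrt n$, which absorbs the factor $n^C$.
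\end{proof}

\begin{proof}[Proof of Theorem \ref{general} (3)]
Passing to subsequences, we may assume that either $\nu=o(n)$ or $\nu\geq\alpha n$ for some $\alpha>0$. By Lemma \ref{ratio}, in the first case $R\to1$ exactly if $\nu^2=o(V(n))$. In the second case $R\to0$ and $\nu^2/V(n)\to\infty$. In view of \eqref{V}, this proves the first equivalence.

Now let $k=o(n)$, so that $\beta=\beta(n)\to0$. Consider
\[
\Phi(y):=y\big(\beta-t(n)\big)-Q(y)=\int_{n-y}^n\big(\beta-t(x)\big)dx .
\]
We have $\Phi(0)=0$ and $\Phi''(y)=-1/V(n-y)<0$. By \eqref{tbeta},
\[
\Phi'(0)=\beta-t(n)\sim\frac k{4n},\qquad\Phi''(y)\sim-\frac\beta{2n}\quad\text{for }y=o(n).
\]
Since $k/\beta=\sqrt{6kn}/\pi=o(n)$, it follows that $\Phi$ has exactly one zero $m_0$ in $(0,n)$, and that $m_0\sim k/\beta$. This proves \eqref{m0}.

By \eqref{slow2} and Proposition \ref{profile}, the quotient of the two sides of \eqref{gendyson} is
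\begin{equation}\label{quotient}
R\,e^{\nu(\beta-t(n))}\big(1+o(1)\big).
\end{equation}
Suppose first that $\nu\geq\alpha n$. Then \eqref{quotient} vanishes if $\nu>n$, and otherwise it is $\ll\exp(Ck-c\sqrt{kn})\to0$. So \eqref{gendyson} fails, and so does the stated condition, because $\nu|\nu-m_0|\gg n^2$.

If $\nu=o(n)$, then \eqref{quotient} equals $e^{\Phi(\nu)+o(1)}$. The remainder formula for linear interpolation at $0$ and $m_0$ gives a $y\in[0,\max\{\nu,m_0\}]$ with
\[
\Phi(\nu)=\frac12\Phi''(y)\,\nu(\nu-m_0)=-\frac\beta{4n}\,\nu(\nu-m_0)\big(1+o(1)\big).
\]
As $n/\beta\asymp n^{3/2}k^{-1/2}$, the second equivalence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Parts (1) and (2) are special cases of Theorem \ref{general} (3). If $k=o(n)$, then $m_0=o(n^{3/2}k^{-1/2})$, so every fixed $m$ satisfies the condition in (2).

If $k$ is not $o(n)$, pass to a subsequence along which $\beta(n)\to\beta_*\in(0,\infty]$ and $\rho(n)\to\rho_*\in[0,1)$. By (1), for fixed $m$,
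\[
\frac{M_k(m,n)}{p_k(n)}\to\rho_*^{|m|}\theta_{|m|}(\rho_*),
\]
and these limits sum to $g(1;\rho_*)=1$. If $\beta_*=\infty$, then \eqref{dyson} fails for $m=0$. Otherwise, \eqref{dyson} for all fixed $m$ would give $\sum_m\beta_*\lambda(\beta_*m)=1$. However, the Fourier transform $\widehat\lambda(\xi)=\pi\xi/\sinh(\pi\xi)$ is positive, so Poisson summation shows that this sum equals $\sum_{\ell\in\Z}\widehat\lambda(2\pi\ell/\beta_*)>\widehat\lambda(0)=1$. This proves (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{betti}]
With $s:=b_1(S)$, G\"ottsche's formula \cite{Go} reads
\[
\sum_{n\geq0}\sum_{m\in\Z}b_{2n+m}\left(S^{[n]}\right)\zeta^mq^n=\frac{(-\zeta q)_\infty^s(-\zeta^{-1}q)_\infty^s}{(\zeta^2q)_\infty(q)_\infty^{b_2(S)}(\zeta^{-2}q)_\infty}=P(q)^kg\left(\zeta^2;q\right)h(\zeta;q)^s .
\]
This is $\mathcal C_{k,A}$ with $d=r=1$ and $A=(2,1,\dots,1)$. Here $\nu(m)=\lceil|m|/2\rceil$ and $f(x)=\frac18\sech^2(\frac x4)$. Since $k$ is fixed, $m_0\asymp\sqrt n$, and so \eqref{gendyson} holds if and only if $m=o(n^{3/4})$.

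By \eqref{triple}, $h(1;q)=\sum_{j\geq0}q^{j(j+1)/2}$. This series has non-negative coefficients, and $h(1;e^{-t})\sim\sqrt{\pi/(2t)}$ as $t\to0$. Hence $h(1;q)^s$ satisfies \eqref{hyp} with $W=h(1;\rho)^s$ and $B=0$. Applying \eqref{second} with $N=n$ gives
\[
\sum_ib_i\left(S^{[n]}\right)\sim\left(\frac\pi{2\beta(n)}\right)^{\frac s2}p_k(n),
\]
which turns \eqref{gendyson} into the stated formula.
\end{proof}

\section{Numerical data}

Take $k=24$ and $n=10$, so that $M_k(m,n)$ is the Betti number $b_{20+2m}$ of the Hilbert scheme of ten points on a K3 surface. The table shows its quotients by the main terms of \eqref{mainformula} and of Dyson's formula \eqref{dyson}.

\begin{center}
\begin{tabular}{c|c|c|c}
$m$ & $M_{24}(m,10)$ & quotient for \eqref{mainformula} & quotient for \eqref{dyson}\\ \hline
$0$ & $364690994$ & $\approx0.971$ & $\approx1.15$\\
$2$ & $24075047$ & $\approx0.991$ & $\approx1.05$\\
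$5$ & $150606$ & $\approx0.991$ & $\approx2.45$\\
$7$ & $2876$ & $\approx0.992$ & $\approx2.48$\\
$9$ & $23$ & $\approx0.995$ & $\approx1.06$\\
$10$ & $1$ & $1$ & $\approx0.34$
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{AG} G. Andrews and F. Garvan, \emph{Dyson's crank of a partition}, Bull. Amer. Math. Soc. \textbf{18} (1988), 167--171.

\bibitem{BD} K. Bringmann and J. Dousse, \emph{On Dyson's crank conjecture and the uniform asymptotic behavior of certain inverse theta functions}, Trans. Amer. Math. Soc. \textbf{368} (2016), 3141--3155.

\bibitem{BM} K. Bringmann and J. Manschot, \emph{Asymptotic formulas for coefficients of inverse theta functions}, Commun. Number Theory Phys. \textbf{7} (2013), 497--513.

\bibitem{CM} G. Cesana and J. Males, \emph{Bivariate asymptotics for eta-theta quotients with simple poles}, arXiv:2101.10046.

\bibitem{Dy1} F. Dyson, \emph{Some guesses in the theory of partitions}, Eureka (Cambridge) \textbf{8} (1944), 10--15.

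\bibitem{Dy2} F. Dyson, \emph{Mappings and symmetries of partitions}, J. Combin. Theory Ser. A \textbf{51} (1989), 169--180.

\bibitem{Ga} F. Garvan, \emph{New combinatorial interpretations of Ramanujan's partition congruences mod $5$, $7$ and $11$}, Trans. Amer. Math. Soc. \textbf{305} (1988), 47--77.

\bibitem{Go} L. G\"ottsche, \emph{The Betti numbers of the Hilbert scheme of points on a smooth projective surface}, Math. Ann. \textbf{286} (1990), 193--207.

\bibitem{GS} L. G\"ottsche and W. Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. \textbf{296} (1993), 235--245.

\bibitem{Gr} J. Graver, \emph{On the foundations of linear and integer linear programming I}, Math. Programming \textbf{9} (1975), 207--226.

\bibitem{HRV} T. Hausel and F. Rodriguez Villegas, \emph{Cohomology of large semiprojective hyperk\"ahler varieties}, Ast\'erisque \textbf{370} (2015), 113--156; arXiv:1309.4914.

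\bibitem{Ha} W. Hayman, \emph{A generalisation of Stirling's formula}, J. Reine Angew. Math. \textbf{196} (1956), 67--95.

\bibitem{Li} E. Lindel\"of, \emph{Le calcul des r\'esidus et ses applications \`a la th\'eorie des fonctions}, Gauthier-Villars, Paris, 1905.

\bibitem{LZ} Z.-G. Liu and N. H. Zhou, \emph{Uniform asymptotic formulas for the Fourier coefficients of the inverse of theta functions}, Ramanujan J. \textbf{57} (2022), 1085--1123; arXiv:1903.00835.

\bibitem{MZ} J. Manschot and J. M. Zapata Rol\'on, \emph{The asymptotic profile of $\chi_y$-genera of Hilbert schemes of points on K3 surfaces}, arXiv:1411.1093.

\bibitem{MSW} K. Murota, H. Saito, and R. Weismantel, \emph{Optimality criterion for a class of nonlinear integer programs}, Oper. Res. Lett. \textbf{32} (2004), 468--472.

\bibitem{Zh} N. H. Zhou, \emph{On the distribution of rank and crank statistics for integer partitions}, Res. Number Theory \textbf{5} (2019).

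\end{thebibliography}
\end{document}
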